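\documentclass[a4paper,UKenglish]{lipics}

\usepackage{microtype}
\usepackage{cite}
\usepackage{amsmath}

\newcommand{\lce}{\operatorname{lce}}

\title{All Runs Can Be Computed Online in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study repetitions in a string of length $n$ that is read from left to right and whose letters can only be compared. Runs are known to be computable in this model in $O(n)$ time offline, whereas the best known online bound, even for detecting a square, is $O(n\log\sigma)$, where $\sigma$ is the number of distinct letters. We give a deterministic online algorithm that maintains all runs in $O(n)$ total time. The result extends to every exponent greater than one. For any $\alpha\ge1$, not necessarily constant, we find all maximal repeats of exponent at least $1+1/\alpha$ online in $O(\alpha n)$ time, and we detect the first of them in $O(n\log 2\alpha)$ time. Both bounds are optimal in the worst case for $\alpha\le n$. The main tool is a data structure answering $q$ longest common extension queries in $O(n+q\log^3n)$ time using only equality tests.
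\end{abstract}

\section{Introduction}

A run of a string is a substring that is at least twice as long as its minimal period and cannot be extended without breaking this period. Kosolobov~\cite{KosolobovLZ} proved that $O(n)$ comparisons determine all runs in a string of length $n$ over a general ordered alphabet. Ellert and Fischer~\cite{EllertFischer} later obtained the same bound for the running time on a RAM. Both algorithms need the whole string in advance, and both treat only exponents at least two. We remove these two restrictions. Call a substring with a period $p$ an \emph{$\alpha$-repeat} if its length is at least $(1+1/\alpha)p$. We prove that, deterministically and online,
\begin{itemize}
\item all runs can be found in $O(n)$ time;
\item for every $\alpha\ge1$, all maximal $\alpha$-repeats can be found in $O(\alpha n)$ time, which is the worst-case size of the output;
\item for every $\alpha\ge1$, the first $\alpha$-repeat can be detected in $O(n\log2\alpha)$ time,\footnote{Logarithms are binary unless a base is shown, and we take $\log^*x\ge1$. The constants in our bounds do not depend on $\alpha$.} which matches a lower bound for offline decision trees.
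\end{itemize}

The first linear algorithm for runs, due to Kolpakov and Kucherov~\cite{KolpakovKucherov}, starts from the Lempel-Ziv factorization. On a general ordered alphabet this factorization requires $\Omega(n\log\sigma)$ comparisons, where $\sigma$ is the number of distinct letters~\cite{KosolobovLZ}. The Lyndon word approach of Bannai et al.~\cite{Bannai} avoids it. That approach led to the bounds $O(n\log^{2/3}n)$~\cite{KosolobovRuns} and $O(n\log\log n)$~\cite{GKRW}, then to an inverse Ackermann overhead~\cite{NonCrossing}, and finally to linear time~\cite{EllertFischer}. If only equality tests are allowed, the deterministic complexity is $\Theta(n\log\sigma)$~\cite{EGG}.

To our knowledge, this progress has not reached online algorithms or smaller exponents. The online algorithms of Hong and Chen~\cite{HongChen} and of Kosolobov~\cite{KosolobovOnline} detect the first repetition of a fixed exponent in $O(n\log\sigma)$ time; an online version of the faster algorithms for runs is proposed as a research direction in~\cite{KosolobovRuns}. Maximal $\alpha$-repeats of exponent less than two are known as maximal $\alpha$-gapped repeats. They can be found offline in $O(n\log n)$ time plus the size of the output~\cite{Brodal}, and in $O(\alpha n)$ time on constant or integer alphabets~\cite{CKK,GIIKM}. On a general ordered alphabet the latter algorithms must first spend $O(n\log\sigma)$ time on sorting the letters.

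Our algorithm uses neither the Lempel-Ziv factorization nor Lyndon words. For each range of periods, it sorts a sparse sample of recent substrings and searches in it. Sampling by difference covers~\cite{BurkhardtKarkkainen} was applied to runs in~\cite{KosolobovRuns,GKRW,EGG}, and following a repeat online from a fixed anchor goes back to~\cite{ApostolicoBreslauer,KosolobovOnline}. The main difficulty is to compare the sampled substrings. The structure of Gawrychowski et al.~\cite{GKRW} for this task has an additive cost of $O(n\log^*n)$, an obstacle that also had to be circumvented in~\cite{EGG}. We reduce this cost to $O(n)$ by a procedure that cuts intervals as in Euclid's algorithm. It is similar in spirit to the simplification of interval pairings in~\cite{AgolHassThurston}. The shortest periods are handled by a precomputed decision tree, a technique familiar from~\cite{PettieRamachandran}.

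Section~\ref{SectPrel} gives definitions and two counting lemmas. Section~\ref{SectLower} contains the lower bounds. In Section~\ref{SectLCE} we develop the tools for comparing substrings, and in Section~\ref{SectMain} we use them to build the online algorithm.

\section{Preliminaries}\label{SectPrel}

For a string $t$, we write $t[i..j]=t[i]t[i{+}1]\cdots t[j]$ and $t(i..j]=t[i{+}1..j]$. Intervals of integers are denoted in the same way. To avoid boundary cases, we place pairwise distinct \emph{sentinels} at the positions $0,-1,-2,\ldots$ of the input. They are ordered by position and are smaller than all real letters.

We work on a word RAM with $\Omega(\log n)$-bit words. The only operation on letters is a comparison with the outcome $<$, $=$, or $>$, and it takes constant time. The parameter $\alpha\ge1$ is a rational number that fits in a constant number of words. Lower bounds are proved for \emph{decision trees}, in which only the comparisons are counted.

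An integer $p$ with $0<p\le|w|$ is a \emph{period} of a string $w$ if $w[z]=w[z{+}p]$ for all $z\in[1..|w|{-}p]$. The periodicity lemma~\cite{FineWilf} implies that a period $p\le|w|/2$ is a multiple of the minimal period of $w$.

A \emph{maximal repeat} of a string $t$ of length $n$ is a triple $(i,j,p)$ with $1\le i<i+p\le j\le n$ such that $t[i..j]$ has the period $p$, $t[i{-}1]\ne t[i{-}1{+}p]$, and either $j=n$ or $t[j{+}1]\ne t[j{+}1{-}p]$. Its \emph{start} is $i$, its \emph{exponent} is $(j-i+1)/p$, and its \emph{arm} is the number $a=j-i+1-p$. It is a \emph{maximal $\alpha$-repeat} if $p\le\alpha a$, that is, if its exponent is at least $1+1/\alpha$. We denote the number of maximal $\alpha$-repeats by $\rho_\alpha(t)$. The \emph{runs} are the maximal $1$-repeats in which $p$ is the minimal period of $t[i..j]$.

\emph{Time $j$} is the moment when $t[1..j]$ has been read. Let $\ell_p(j)$ be the largest $\ell\ge0$ such that $t(j{-}\ell..j]=t(j{-}p{-}\ell..j{-}p]$, and put $\theta(p)=\lceil p/\alpha\rceil$. A period $p$ is \emph{active} at time $j$ if $\ell_p(j)\ge\theta(p)$. Its status changes by two kinds of \emph{events}:
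\begin{itemize}
\item $p$ is \emph{born} at time $j$ if $\ell_p(j)=\theta(p)$;
\item $p$ \emph{dies} at time $j$ if it is active at time $j-1$ and $t[j]\ne t[j{-}p]$.
\end{itemize}
A birth creates the maximal $\alpha$-repeat $(j-p-\theta(p)+1,\,j,\,p)$ of $t[1..j]$, which then grows by one letter at a time until $p$ dies. So the events describe the maximal $\alpha$-repeats of every prefix of $t$. An algorithm \emph{finds all maximal $\alpha$-repeats online} if it reports all events of time $j$ before it reads $t[j{+}1]$. Note that an event of the period $p$ depends only on the last $2p+1$ letters.

\begin{example}
Let $t=abaabac$ and $\alpha=2$. The maximal $2$-repeats are $(1,3,2)$, $(4,6,2)$, $(3,4,1)$, and $(1,6,3)$. The last two are runs. The period $3$ is born at time $5$ and dies at time $7$.
\end{example}

\begin{lemma}[see \cite{CKK,KolpakovKucherov}]\label{Count}
Every string $t$ of length $n$ satisfies $\rho_\alpha(t)=O(\alpha n)$.
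\end{lemma}
\begin{proof}
The maximal $\alpha$-repeats of exponent less than two are the maximal $\alpha$-gapped repeats, and there are $O(\alpha n)$ of them by~\cite[Theorem~2]{CKK}. Any other maximal repeat occupies the same positions as a run whose period divides its own. A run of exponent $e$ accounts for at most $e/2$ such repeats, and the exponents of all runs sum to $O(n)$~\cite{KolpakovKucherov}.
\end{proof}

\begin{lemma}\label{CountFree}
If $t$ has length $n$ and $t[1..n{-}1]$ contains no $\alpha$-repeat, then $\rho_{64\alpha}(t)=O(n)$.
\end{lemma}
\begin{proof}
At most $n$ maximal repeats end at $n$. Consider a maximal $64\alpha$-repeat $(i,j,p)$ with $j<n$ and with the arm in $[2^k..2^{k+1})$. Put $h=\max\{1,2^{k-1}\}$. The interval $[i{+}p..j]$ contains an interval $(z{-}h..z]$ with $z$ a multiple of $h$. The pair $(z,p)$ determines the repeat, and $t(z{-}h..z]$ also occurs $p<256\alpha h$ positions earlier. Any two occurrences of a string of length $h$ in $t[1..n{-}1]$ are more than $\alpha h$ apart, since otherwise they would form an $\alpha$-repeat. Hence each $z$ admits at most $256$ values of $p$. It remains to sum $256n/h$ over $k$.
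\end{proof}

We use three standard data structures. A union-find structure executes $m$ operations on $M$ elements in $O(m+M\log^*M)$ time (see~\cite{Tarjan} and \cite[Section~2.2]{GKRW}). Its simple version, which relabels the smaller set, spends constant time on a find and $O(M\log M)$ time on all unions. Range minimum queries on an array take constant time after linear preprocessing~\cite{BenderFarach}.

\section{A Lower Bound on Algorithms Detecting Repeats}\label{SectLower}

For $2\le\alpha\le n$, the string $ab_1ab_2ab_3\cdots$ of length $n\ge3$ with distinct letters $a,b_1,b_2,\ldots$ has $\Omega(\alpha n)$ maximal $\alpha$-repeats, one for each pair of letters $a$ at distance at most $\alpha$ (see~\cite{CKK}). So they cannot be listed faster. For detection, we apply the classical argument for element distinctness to blocks of the string.

\begin{theorem}\label{Lower}
Let $n\ge2$ and $1\le\alpha\le n$. A decision tree that decides whether a string of length $n$ contains an $\alpha$-repeat has height $\Omega(n\log2\alpha)$.
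\end{theorem}
\begin{proof}
Put $k=\min\{n,\lfloor\alpha\rfloor+1\}$, so that $k\ge\max\{2,\alpha\}$. Consider the permutations of $[1..n]$ that map each of the first $\lfloor n/k\rfloor$ blocks $(ik..ik{+}k]$ onto itself and fix the remaining positions. Viewed as strings, they contain no repeats.

Suppose that two different permutations $t$ and $t'$ of this kind reach the same leaf. Then some block contains positions $x,y$ with $t[y]=t[x]+1$ and $t'[y]<t'[x]$. These positions are not compared on the path to the leaf. Replacing $t[y]$ by $t[x]$ changes the outcome of no other comparison, so the resulting string reaches this leaf too. But it has equal letters at distance at most $k-1\le\alpha$, and hence an $\alpha$-repeat. This is a contradiction.

Thus the tree has at least $(k!)^{\lfloor n/k\rfloor}$ leaves, and its height is at least $\lfloor n/k\rfloor\log_3k!=\Omega(n\log2\alpha)$.
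\end{proof}

\section{Longest Common Extensions}\label{SectLCE}

Fix a string $u$ of length $N\ge2$. For $0\le x,y\le N-h$, the \emph{query} $\lce(x,y,h)$ of \emph{length} $h$ asks for the length of the longest common prefix of $u(x..x{+}h]$ and $u(y..y{+}h]$. Each query must be answered before the next one is given. All structures in this section read no letters during initialization, and during a query they read only its two substrings. They can therefore be used while a part of $u$ is still unknown.

The first lemma is the key to linear time.

\begin{lemma}\label{Pieces}
Fix $\lambda\ge1$. Consider $q$ queries of lengths $h_1,\ldots,h_q\ge\lambda$, in each of which the first $\lambda$ letters are known to match. They can be answered in time
\[
O\Bigl(N+\sum_{i=1}^q(h_i/\lambda+\log N)\log N\Bigr).
\]
\end{lemma}
\begin{proof}
We maintain a partition of $[1..N]$ into intervals called \emph{pieces}. The pieces are grouped into \emph{families}. All pieces of a family have the same length, which we call the length of the family. Write $x\sim y$ if the positions $x$ and $y$ have the same offset in pieces of the same family. The invariant is
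\begin{equation}\label{Inv}
x\sim y\text{ and }x\ne y\quad\Longrightarrow\quad x,y\ge\lambda\ \text{ and }\ u(x{-}\lambda..x]=u(y{-}\lambda..y].
\end{equation}
Initially there is a single piece. We use three operations.
\begin{itemize}
\item A \emph{split} of a family at $f$ cuts each of its pieces after the first $f$ positions. The prefixes form one family and the remainders form another. The relation $\sim$ does not change.
\item A \emph{merge} unites two families of equal length.
\item A \emph{transfer} takes families $F$ and $G$ of lengths $f<g$ and cuts each piece of $G$ after the first $f$ positions. The prefixes join $F$, and the remainders stay in $G$. The number of families does not change.
\end{itemize}

\textbf{Representation.} Each family stores its length and the list of its pieces. The first position of each piece is marked and stores a label. The labels of a family form one set of a union-find structure with constant-time finds. Only a split creates a new label.

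The positions are the leaves of a complete binary tree, in which a vertex is marked if it has a marked leaf below it. All marking takes $O(N)$ time in total, because we stop at the first ancestor that is already marked. Using the tree, we find the piece containing a position, and so test $x\sim y$, in $O(\log N)$ time.

Apart from marking, a split or a transfer takes constant time per new piece. Pieces are never glued together, so all splits and transfers take $O(N)$ time. If there are $s$ splits, then $s<N$, there are at most $s$ merges, and the merges take $O(s\log N)$ time.

\textbf{Queries.} Consider $\lce(x,y,h)$ with $x\ne y$. Call an integer $m$ \emph{linked} if $x+m\sim y+m$. We maintain a linked $m\ge\lambda$ such that the first $m$ letters match, and we return $h$ as soon as $m=h$.

To begin, we make $x+\lambda$ and $y+\lambda$ pieces of length one by at most four splits, merge their families if they differ, and put $m=\lambda$. This preserves~\eqref{Inv}. Then we alternate between two procedures.

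\emph{Jump.} Put $m'=\min\{m+\lambda,h\}$. If $m'$ is linked, set $m=m'$ and jump again. Otherwise, find by binary search an $m''\in[m..m')$ such that $m''$ is linked and $m''+1$ is not, set $m=m''$, and start a scan. In both cases $m$ grows by at most $\lambda$, so the first $m$ letters still match by~\eqref{Inv}. In the second case $x+m$ and $y+m$ must be the last positions of their pieces. Hence $x+m+1$ and $y+m+1$ are the first positions of pieces from different families.

\emph{Scan.} Let these families be $F$ and $G$, with lengths $f\le g$. Compare the next $\min\{f,h-m\}$ pairs of letters directly, stopping at a mismatch. Let $e$ be the number of matches.
\begin{enumerate}
\item If $e<f$, the answer is $m+e$. If $e>0$, then before returning we split both families at $e$ and merge the two families of prefixes.
\item If $e=f=g$, merge $F$ and $G$, add $f$ to $m$, and go to Jump.
\item If $e=f<g$, perform a transfer, add $f$ to $m$, and scan again.
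\end{enumerate}
We check that the next scan in case~3 is legal when $m<h$. One of the next two positions begins a remainder, which belongs to $G$. The other follows an old piece, so it was the first position of a piece before the transfer. All pieces of $G$ now begin at newly marked positions. Thus the two positions again begin pieces of different families.

In every case, a scan unites the class of the $i$th positions of $F$ with the class of the $i$th positions of $G$, for each $i\in[1..e]$. At least $\lambda$ letters matched before the scan, so~\eqref{Inv} is preserved.

\textbf{Time analysis.} A scan decreases the number of classes of $\sim$ by $e$, and this number never grows. Apart from the three operations, a scan takes $O(e+1)$ time, and $e\ge1$ unless the query ends. So all scans take $O(N+q)$ time.

A query makes at most six splits, so there are at most $6q$ merges in total. The scans following a binary search continue until a merge occurs or the query ends. Hence there are at most $7q$ binary searches, each taking $O(\log^2N)$ time. Finally, a query of length $h$ makes at most $h/\lambda+1$ successful jumps, each taking $O(\log N)$ time.
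\end{proof}

The next lemma is the doubling technique of Gawrychowski et al. We include a proof of the form that we need.

\begin{lemma}[see \cite{GKRW}]\label{Doubling}
Let $\Lambda\ge1$ and $K\ge2$. Let $S\subseteq[0..N]$ be such that $x\in S$ and $x+\Lambda\le N$ imply $x+\Lambda\in S$. Then $q$ queries with $x,y\in S$ and $h\le K$ can be answered using $O(|S|+q)$ queries of length at most $\Lambda$ and $O(N+(|S|\log^*N+q)\log K)$ additional time.
\end{lemma}
\begin{proof}
For each \emph{level} $i\ge0$ with $2^i\Lambda\le K$, keep a union-find structure on $S$. The positions $x$ of one set are known to have the same substring $u(x..x{+}2^i\Lambda]$. A call with $h=2^i\Lambda$ returns $h$ at once if $x$ and $y$ are in the same set of level $i$. Otherwise, for $i=0$, it asks a query of length $\Lambda$. For $i>0$, it recurses on the first halves and then, if these match, on the second halves. If the answer is $h$, it unites the sets of $x$ and $y$.

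A general query is cut into $O(\log K)$ parts with lengths of the form $2^i\Lambda$ and a remainder shorter than $\Lambda$. We process them from left to right until the first mismatch.

A call that does not return at once either performs a union or contains the first mismatch of the original query. So each level has at most $|S|+q$ such calls. Every other call is a child of one of them or is one of the initial parts. The claimed bounds follow.
\end{proof}

\begin{theorem}\label{LCE}
Any $q$ queries can be answered in $O(N+q\log^3N)$ time using only equality tests on letters.
\end{theorem}
\begin{proof}
Put $c=\lceil\log N\rceil$ and $\Lambda=c^6$. Call a query \emph{short} if its length is at most $\Lambda$. To answer it, compare up to $c^2$ letters directly. If they match, continue up to length $c^4$ by Lemma~\ref{Pieces} with $\lambda=c^2$. If these letters match too, finish by a second instance of Lemma~\ref{Pieces} with $\lambda=c^4$. Thus $q'$ short queries take $O(N+q'c^3)$ time.

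Let $S$ consist of all $x\in[0..N]$ such that $x\bmod\Lambda<c^3$ or $c^3$ divides $x$. Then $|S|=O(N/c^3)$. Given $\lce(x,y,h)$, choose $\delta_1\in[0..\Lambda)$ such that $\Lambda$ divides $x+\delta_1$, and $\delta_2\in[0..c^3)$ such that $c^3$ divides $y+\delta_1+\delta_2$. Put $\delta=\delta_1+\delta_2<2\Lambda$. We compare the first $\min\{h,\delta\}$ letters by two short queries. If they match and $h>\delta$, then $x+\delta,\,y+\delta\in S$, and we finish by Lemma~\ref{Doubling} with $K=N$. The total time is
\[
O\bigl(N+(|S|+q)c^3+(|S|\log^*N+q)c\bigr)=O(N+qc^3).\qedhere
\]
\end{proof}

\emph{Backward queries}, which ask for the longest common suffix of two substrings, are answered by the same structures applied to the reversed string.

We also need to compare a known substring with letters that have not arrived yet. An \emph{alarm} $(z,h)$ of length $h\ge1$, set at a time $j\ge z+h$, predicts that $t(j..j{+}h]=t(z..z{+}h]$. It \emph{rings} at the first time $j+i$ with $i\in[1..h]$ and $t[j{+}i]\ne t[z{+}i]$. It is \emph{pending} until it rings or the prediction comes true.

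\begin{lemma}\label{Alarms}
Suppose that at most $M$ alarms are pending at any time. They can be maintained in constant time per letter, plus $O(\log2M)$ time and $O(\log2M)$ queries per alarm. The queries involve only substrings of the predictions of pending alarms.
\end{lemma}
\begin{proof}
Keep the pending alarms in a balanced search tree, ordered lexicographically by the parts of their predictions that have not been checked yet. Keep pointers to the first and the last alarm. An insertion takes $O(\log2M)$ comparisons of predictions, each made by one query and at most one comparison of letters.

When a letter arrives, the alarms that predict it are consecutive. We remove alarms from both ends, and ring them, until we meet one that predicts this letter. The unchecked parts of all surviving alarms lose the same first letter, so their order is preserved without any work. Those that become empty are at the front, and we remove them silently.
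\end{proof}

\section{Online Algorithm Finding All Maximal Repeats}\label{SectMain}

We first assume that a bound $n$ on the length of the input is known. This assumption is removed in Theorem~\ref{Final}.

\begin{theorem}\label{Main}
Given $n$ and $\alpha\ge1$, one can find all maximal $\alpha$-repeats of a string $t$ of length at most $n$ online, deterministically, in $O(n\log2\alpha+\rho_{64\alpha}(t))$ time.
\end{theorem}
\begin{proof}
Let $P_0$ be the least power of two with $P_0\ge4\alpha$. The plan is as follows:
\begin{enumerate}
\item treat the periods less than $P_0$ directly;
\item for each range $[P..2P)$ of larger periods, sort a sample of recent substrings;
\item find the deaths by maintaining intervals in the sorted sample;
\item find the births by extending matches to the left;
\item implement the queries and alarms used in steps 2--4.
\end{enumerate}
Future tasks are kept in an array of doubly linked lists indexed by time, so a task is scheduled or cancelled in constant time. For each period we store whether it is active, according to the events reported so far.

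\textbf{Step 1.} At time $j$, keep the positive positions $x\in(j{-}P_0..j)$ in two balanced search trees with linked leaves. The keys are $(t[x],t[x{-}1])$ in the first tree and $(t[x{-}1],t[x])$ in the second. Write $p=j-x$.

The positions with $t[x]=t[j]$ and $t[x{-}1]\ne t[j{-}1]$ form two ranges of the first tree. They give exactly the periods $p<P_0$ with $\ell_p(j)=1$. For each of them we schedule a birth at time $j+\theta(p)-1$.

The positions with $t[x{-}1]=t[j{-}1]$ and $t[x]\ne t[j]$ form two ranges of the second tree. They give exactly the periods $p<P_0$ with $\ell_p(j{-}1)>0=\ell_p(j)$. For each of them we report a death if $p$ was active, and otherwise cancel its scheduled birth. Then we report the births still scheduled for time $j$.

Since $P_0<8\alpha$, every maximal repeat with $p<P_0$ is an $8\alpha$-repeat. So this step takes $O(n\log2\alpha+\rho_{8\alpha}(t))$ time.

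\textbf{Step 2.} A \emph{scale} is a power of two $P$ with $P_0\le P\le n$. It is responsible for the periods in $[P..2P)$. Let $L$ be the largest power of four not exceeding $P/(4\alpha)$, and put $r=\sqrt L$. Each value of $L$ belongs to at most two scales, and
\begin{equation}\label{Scale}
4\alpha L\le P<16\alpha L,\qquad 4L\le\theta(p)\le32L\quad\text{for all }p\in[P..2P).
\end{equation}
We describe one scale. Time is divided into \emph{phases} $(J..J{+}P/4]$, where $J$ is a multiple of $P/4$. Each phase is divided into \emph{epochs} $(g..g{+}L]$, where $g$ is a multiple of $L$.

The \emph{sample} $X$ of a phase consists of the multiples of $r$ in $[J{-}3P..J{-}3P/4]$. The \emph{forward key} of $x\in X$ is $t(x..x{+}3L]$, and its \emph{backward key} is the reversal of $t(x{-}32L..x]$. As $L\le P/4$, all keys are known at time $J$. At this time we sort $X$ by each kind of key and compute the lengths of the longest common prefixes of adjacent keys. For the forward order we also store the rank of each element and build a range minimum structure. It gives the length of the longest common prefix of any two forward keys in constant time. All this takes $O((P/r)\log P)$ queries and additional time.

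The \emph{anchors} of an epoch $(g..g{+}L]$ are the $r$ positions $y\in(g{-}L{-}r..g{-}L]$. They lie in $(J{-}P/2..J{+}P/4]$ and have distinct residues modulo $r$. Consequently, for each $p\in[P..2P)$, exactly one anchor $y$ satisfies $y-p\in X$; we call it the \emph{anchor of $p$}. Moreover, for each anchor $y$,
\begin{equation}\label{Anchor}
L\le j-y<3L\quad\text{for }j\in[g..g{+}L],\qquad P/4<y-x<4P\quad\text{for }x\in X.
\end{equation}

\textbf{Step 3.} For each anchor $y$ and each time $j\in[g..g{+}L]$, we maintain the set
\[
I_y(j)=\{x\in X\colon t(x..x{+}j{-}y]=t(y..j]\}=\{x\in X\colon \ell_{y-x}(j)\ge j-y\}.
\]
By~\eqref{Anchor}, it is an interval in the forward order, and it shrinks as $j$ grows. We find $I_y(g)$ at time $g$ by binary search. We cannot afford to visit each interval at each time, so we watch a nonempty interval in two ways.
\begin{itemize}
\item We choose its middle element $\mu$ as a \emph{pivot}. If this happens at a time $j<g+L$, we set the alarm $(\mu+j-y,\ g+L-j)$. It rings exactly when $\mu$ leaves the interval.
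\item If the interval has at least two elements, let $d$ be the length of the longest common prefix of its first and last keys. We schedule an \emph{inspection} at time $y+d+1$, provided that this time is within the epoch.
\end{itemize}
Suppose that neither the alarm nor the inspection occurs at time $j$. Then all keys of $I_y(j{-}1)$ have the same $(j-y)$th letter, and it equals $t[j]$. So the interval does not change.

Otherwise, we delete elements from both ends of the interval as long as the $(j-y)$th letter of their keys differs from $t[j]$. The keys of $I_y(j{-}1)$ are sorted by this letter, so the result is $I_y(j)$. At least one element is deleted. We then reschedule the inspection. If the alarm has rung and the interval is nonempty, we choose a new pivot.

When a pivot is deleted, all survivors lie on one side of it. So the interval has at least halved since that pivot was chosen, and each anchor needs only $O(\log P)$ alarms. The rest of the maintenance takes constant time per deletion.

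When $x$ is deleted at time $j$, the period $p=y-x$ satisfies $t[j]\ne t[j{-}p]$. We report its death if $p\in[P..2P)$ and $p$ was active. No death is missed. Indeed, suppose that $p\in[P..2P)$ dies at a time $j$ of the epoch, and let $y$ be its anchor. Then $\ell_p(j{-}1)\ge4L>j-1-y$. Hence $y-p$ belongs to $I_y(j{-}1)$ and is deleted at time $j$.

\textbf{Step 4.} At time $g$, for each anchor $y$, we list all $x\in X$ such that
\begin{equation}\label{Listed}
L\le\ell_{y-x}(y)<32L.
\end{equation}
To do so, we locate the reversal of $t(y{-}32L..y]$ among the backward keys by binary search. The required elements form two ranges, one on each side of the (possibly empty) range of keys equal to this string. We traverse both ranges outwards. The first value $\ell_{y-x}(y)$ on each side is obtained by a query. Each next value is the minimum of the previous one and a length stored in step~2. So the listing takes $O(\log P)$ queries, $O(\log P)$ additional time, and constant time per element.

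For a listed $x$, put $p=y-x$ and $j=y+\theta(p)-\ell_p(y)$. If $p\in[P..2P)$ and $j\in(g..g{+}L]$, we schedule a test for time $j$, to be run after step~3. The test checks, by the rank of $x$, whether $x\in I_y(j)$. If so, then $\ell_p(j)=\ell_p(y)+j-y=\theta(p)$, and we report the birth of $p$.

Conversely, suppose that $p\in[P..2P)$ is born at a time $j$ of the epoch, and let $y$ be its anchor. By~\eqref{Scale} and~\eqref{Anchor}, we have $y-p\in I_y(j)$, and $\ell_p(y)=\theta(p)-(j-y)$ satisfies~\eqref{Listed}. So this birth is reported. This proves the correctness of the algorithm.

Before implementing the queries and alarms, we count the work of steps 2--4. Call a pair $(x,y)$ a \emph{candidate} if $x$ is deleted in step~3 or listed in step~4 for the anchor $y$. Put $p=y-x$. A deletion at time $j$ identifies a maximal repeat with the period $p$ that ends at $j-1$. A listing identifies the maximal repeat with the period $p$ in which $t[y]$ is matched with $t[y{-}p]$. In both cases the arm is at least $L$, while $p<4P<64\alpha L$. So we have identified a maximal $64\alpha$-repeat.

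Each such repeat is identified $O(1)$ times. By~\eqref{Anchor}, only the scales with $p/4<P<4p$ can identify it. In one epoch, only one anchor is congruent to $p$ modulo $r$. A deletion can happen only in the epoch containing the time just after the end of the repeat. A listing can happen in $O(1)$ epochs, since~\eqref{Listed} confines $y$ to an interval of length $31L$.

A scale has $O(n/P)$ phases, each with $O(P/r)$ sample elements and anchors. Call queries and alarms \emph{requests}. We have shown the following.
\begin{description}
\item[(A)] A scale makes $O(nL^{-1/2}\log P)$ requests. They have length at most $32L$ and involve only the last $12P$ positions. At most $r$ of its alarms are pending at any time.
\item[(B)] Its remaining work takes $O(nL^{-1/2}\log P)$ time, plus constant time per candidate.
\item[(C)] All scales together have $O(\rho_{64\alpha}(t))$ candidates.
\end{description}
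Since $L$ ranges over powers of four, \eqref{Scale} gives
\begin{equation}\label{Sum}
\sum_{P}L^{1/4}\cdot nL^{-1/2}\log P=O\Bigl(n\sum_{L}L^{-1/4}\log(16\alpha L)\Bigr)=O(n\log2\alpha).
\end{equation}
Thus we can afford $O(L^{1/4})$ amortized time per request.

\textbf{Step 5.} We serve the scales in groups. Let $P^*$ be the largest scale of a group, and put $W=12P^*$. After every $W$ letters, we create new structures for forward and backward queries on the window formed by the last $W$ and the next $W$ positions. By~(A), the window contains all substrings needed by the group. The total length of the windows is $O(n)$. The group has one collection of alarms, maintained by Lemma~\ref{Alarms}. With the structures of Theorem~\ref{LCE}, a group costs $O(n)$ time plus $O(\log^4W)$ time per request.

Put $\kappa=\log(2\alpha\log n)$. The scales with $L\ge\log^{16}n$ form the first group. Here $W=O(n)$, so $\log^4W=O(L^{1/4})$. The scales with $\kappa^{16}\le L<\log^{16}n$ form the second group. Here $W=O(\alpha\log^{16}n)$, so again $\log^4W=O(\kappa^4)=O(L^{1/4})$. The remaining scales are called \emph{small}. They satisfy $L<\kappa^{16}$, and there are $O(\log\kappa)$ of them. We distinguish two cases.

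\emph{Case 1: $\alpha\ge\sqrt{\log n}$.} Then $\kappa=O(\log2\alpha)$. We make each small scale a separate group, so that $W=(2\alpha)^{O(1)}$. In place of Theorem~\ref{LCE}, we use Lemma~\ref{Doubling} with $\Lambda=1$, $K=32L$, and $S$ the set of all positions. The scale then costs $O(n\log^*\alpha\cdot\log2L)$ time plus $O(\log2L)$ time per query. At most $r$ alarms are pending, so a request takes $O(\log^22L)=O(L^{1/4})$ time. Apart from the requests, all small scales together cost $O(n\log^*\alpha\cdot\log^2\kappa)=O(n\log2\alpha)$.

\emph{Case 2: $\alpha<\sqrt{\log n}$.} In this case we replace the whole computation of the small scales by walks in a decision tree. Let $P^*$ be the largest small scale, and now put $W=4P^*$. Then $W=O(\alpha\kappa^{16})=O(\log^{2/3}n)$. For $i\ge0$, the events of the small scales at the times in $(iW..(i{+}1)W]$ are determined by the window $w_i=t((i{-}1)W..(i{+}1)W]$, since their periods satisfy $2p+1\le W$. So it suffices to run steps 2--4 for these scales on each $w_i$ as on a separate input, and to keep the events in its second half.

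Consider such a run in which the requests are executed naively, letter by letter. Each request makes at most one comparison with the outcome $<$ or $>$. By (A)--(C) and~\eqref{Sum}, the run makes $O(W\log2\alpha+\rho_{64\alpha}(w_i))$ comparisons with these outcomes. As in~\cite{KosolobovLZ}, we omit every comparison whose outcome follows by transitivity from earlier equalities. After that, fewer than $2W$ comparisons have the outcome $=$.

The run depends on $w_i$ only through the outcomes of comparisons. We store all possible runs in one decision tree, whose vertices also carry the instructions to read the next letter and to report an event. We build the tree in advance by simulating the runs on all strings in $[1..2W]^{2W}$, which represent all possible orders of letters. This takes $(2W)^{2W}W^{O(1)}=o(n)$ time. The window $w_i$ is then processed online by a walk of length $O(W\log2\alpha+\rho_{64\alpha}(w_i))$ in the tree. The last window may be incomplete, in which case its walk stops when the input ends.

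A maximal repeat of $w_i$ that touches neither end of $w_i$ is a maximal repeat of $t$, and it lies in at most two windows. At most $4W$ maximal repeats touch an end of $w_i$, two for each period. Hence $\sum_i\rho_{64\alpha}(w_i)\le2\rho_{64\alpha}(t)+O(n)$, and all walks take $O(n\log2\alpha+\rho_{64\alpha}(t))$ time.

\textbf{Time analysis.} Step~1 and the decision tree of Case~2 fit in the claimed bound. At every scale not served by the tree, a request takes $O(L^{1/4})$ amortized time, and the structures cost $O(n\log2\alpha)$ additional time altogether. By (A)--(C) and~\eqref{Sum}, the total time is $O(n\log2\alpha+\rho_{64\alpha}(t))$.
\end{proof}

\begin{theorem}\label{Final}
On a general ordered alphabet, there are deterministic online algorithms that, without knowing the length $n$ of the input in advance,
\begin{enumerate}
\item find all maximal $\alpha$-repeats in $O(\alpha n)$ time;
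\item detect the first $\alpha$-repeat, if there is one, in $O(n\log2\alpha)$ time;
\item find all runs in $O(n)$ time, reporting each run as soon as its first square is complete and again as soon as a letter breaks its period.
\end{enumerate}
\end{theorem}
\begin{proof}
Run the algorithm of Theorem~\ref{Main} with a bound $n'$ on the length. Whenever the input outgrows the bound, double $n'$, restart, and process the old letters again without reporting their events. By Lemma~\ref{Count}, the stage with the bound $n'$ takes $O(\alpha n')$ time. If we stop at the first birth, then by Lemma~\ref{CountFree} it takes $O(n'\log2\alpha)$ time. Summing over the stages proves the first two claims.

For the third claim, put $\alpha=1$. We have to discard the repeats whose periods are not minimal. Suppose that $p$ is born at time $j$, and let $s=j-2p+1$ be the start of its repeat. Let $q$ be the minimal period of the square $t[s..j]$; it divides $p$. Every extension of this square with the period $p$ has the same minimal period $q$. So the repeat is a run if and only if $q=p$.

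If $q<p$, then $t[s{-}1]\ne t[s{-}1{+}p]=t[s{-}1{+}q]$. Hence $q$ is active at time $j$, and its repeat also starts at $s$. Conversely, any other active period whose repeat starts at $s$ is a period of $t[s..j]$ smaller than $p$. It therefore suffices to count, for each position, the active periods whose repeats start there. At each time we process the deaths first. A newborn repeat is then a run exactly when the counter of its start is zero; no other repeat with this start is born at the same time. This adds constant time per event.
\end{proof}

\section{Conclusion}\label{SectConc}

Theorem~\ref{Final} and Section~\ref{SectLower} determine the worst-case complexity of listing and of detecting repeats on a general ordered alphabet, for all exponents and both online and offline. Several finer questions are not settled here. Our bounds are amortized, and we give no good bound on the time spent on a single letter. We do not know whether $\rho_{64\alpha}(t)$ in Theorem~\ref{Main} can be replaced by the exact output size $\rho_\alpha(t)$. For exponents below two we follow the definition of gapped repeats and do not require periods to be minimal; selecting the repeats with minimal periods (see~\cite{Kolpakov}) within the same bounds is a separate problem. Finally, Theorem~\ref{LCE} gives linear time only for $O(n/\log^3n)$ queries, so it leaves open the question from~\cite{KosolobovRuns} whether $O(n)$ arbitrary queries can be answered in linear time.

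\end{document}
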